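# From sets to extensional types and back

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intensional Martin-Löf type theory with function extensionality is extended by giving every set an equivalent copy that obeys equality reflection. We prove that this extension is conservative. Uniqueness of identity proofs is not assumed, and arbitrary axioms are allowed. The result therefore holds for univalent type theory, to which Hofmann's conservativity theorem does not apply. Under univalence the same proof shows that the judgemental computation rules are themselves conservative over weak type theory, where they hold only up to identity.

AMS Mathematics Subject Classification: 03B38, 03F50, 18N60, 55U35

## 1 Introduction

This paper shows that extensional type theory can be used for all the sets of an intensional type theory without changing what that theory proves. A *set* is a type whose identity types are propositions [23]. We add the following rules, where $\equiv$ is judgemental equality:

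$$
\frac{A:U_i\qquad h:\mathrm{isSet}(A)}{\mathrm{Ext}(A,h):U_i\qquad \mathrm{ext}(A,h):\mathrm{Equiv}(A,\mathrm{Ext}(A,h))}
\qquad\qquad
\frac{p:\mathrm{Id}_{\mathrm{Ext}(A,h)}(s,t)}{s\equiv t}
\tag{1}
$$

**Theorem 1.1.** *Let $T$ be one of the following theories, with any further axioms:*

*(a) intensional Martin-Löf type theory with $\Pi$, $\Sigma$, $\mathrm{Id}$, $N$, universes $U_0,U_1,\ldots$ and function extensionality;*

*(b) the weak version of that theory, in which the computation rules hold only up to identity, together with univalence.*

*Let $T^+$ have the axioms of $T$, the judgemental computation rules, and the rules (1). If a type of $T$ is inhabited in $T^+$, then it is inhabited in $T$.*

The theories are specified in Section 2.1. Universes are not cumulative. Higher inductive types are covered when they are given by axioms, with propositional computation rules. The metatheory is ZFC with Grothendieck's universe axiom.

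Two kinds of reduction of extensional to intensional type theory are known. Palmgren [15] interprets the extensional theory in setoids built from iterative sets, which changes the meaning of a statement. Hofmann's conservativity theorem [8] keeps the meaning, but it requires every type to be a set, which contradicts univalence. Theorem 1.1 keeps the meaning and puts no restriction on the other types. It also reaches every type for which reflection is possible up to equivalence (Remark 7.3).

One might try to replace each use of reflection by a transport. Without uniqueness of identity proofs, these transports must then be shown coherent in all dimensions. One might instead choose a representative for each class of provably equal terms. Such a choice cannot commute with substitution: the representative of $x+y$ would have to be literally symmetric in $x$ and $y$.

We make the choice in simplicial presheaves over the syntax of $T$. There the terms of a type $a$ form a set $\mathrm{Tm}\,a$. Contracting the singleton types of $T$ turns this set into a homotopy type $a^\sharp$. The main point is that the homotopy types obtained in this way form a universe which is insensitive to the same contractions (Lemma 3.3). All coherence problems reduce to this fact, much as they reduce in [15] to the existence of one large setoid of sets.

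Section 3 shows that $a\mapsto a^\sharp$ preserves the basic types, and Section 4 treats universes. Section 5 constructs the extensional types and makes the computation rules strict. The interpretation is assembled in Section 6, where Theorem 1.1 is proved. Section 7 lists the extensional rules that become available.

### Related work

Hofmann's theorem was made into a syntactic translation by Winterhalter, Sozeau and Tabareau [24], and into a Morita equivalence by Kapulkin and Li [10]. Both use uniqueness of identity proofs. Pitts [16] gives another setoid semantics of extensional type theory with universes.

Bocquet [4, 5] studies the conservativity of additional judgemental equalities in the absence of that principle, and reduces it to coherence statements that are in part conjectural. This includes the passage from weak type theory [2, 3] to the usual theory. Spadetto [20] proves a conservativity result over a weak theory for statements about sets. Judgementally irrelevant propositions compatible with univalence are studied in [7]. To my knowledge neither part of Theorem 1.1 was known.

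Several ideas below are borrowed. Embedding a syntactic category in simplicial presheaves in order to strictify it is due to Kapulkin and Szumiło [11]. It has been developed further in work on the internal language conjecture, most recently [13, 25], which is not used here. The internal treatment of syntax comes from Hofmann [9]. Making the identity types of a syntactic model agree with ambient paths is the idea of Bocquet's strict Rezk completions [6]. The comparison in Section 6 is a gluing argument [18] in the form of univalent parametricity [22].

## 2 Preliminaries

### 2.1 The theories

There are universes $U_0:U_1:\cdots$ à la Russell, and every type belongs to one of them. The $\Pi$ and $\Sigma$ of types of levels $i,j$ have level $\max(i,j)$. An identity type has the level of its carrier, and $N:U_0$. The term formers are

$$\lambda,\ \mathrm{app};\qquad \mathrm{pair},\ \mathrm{split};\qquad \mathrm{refl},\ J;\qquad 0,\ S,\ \mathrm{rec}.$$

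Here $J$ is based path induction, and motives may have any level. By the syntax of a theory we mean its initial category with families.

The *judgemental* version has the usual $\beta$-rules, and the $\eta$-rules for $\Pi$ and $\Sigma$. The *weak* version has none of these equations. For each $\beta$-rule it has instead a term former inhabiting the corresponding identity type.

*Axioms* are a countable sequence of constants, each with a closed type formed from the earlier ones. The type $\mathrm{Equiv}(A,B)$ consists of the functions with a left and a right inverse up to identity. Function extensionality says that $\mathrm{happly}$ has such inverses. Univalence says that $\Sigma_{X:U_i}\mathrm{Equiv}(X,A)$ is contractible for each $A:U_i$. When $T$ is weak, its $\beta$-witnesses are read as $\mathrm{refl}$ in $T^+$.

Two elementary facts hold in both versions. Write $\mathrm{tr}$ for transport.

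**(T1)** For a family $b(t,p)$ with $p:\mathrm{Id}(s,t)$, the map $x\mapsto J(x,t,p)$ from $b(s,\mathrm{refl})$ to $b(t,p)$ is invertible up to identity. This follows by $J$, with the identity function as inverse in the base case.

**(T2)** There are projections with $\mathrm{Id}(\mathrm{pair}(\mathrm{pr}_1w,\mathrm{pr}_2w),w)$. For $w=\mathrm{pair}(t,u)$ there are terms $p:\mathrm{Id}(t,\mathrm{pr}_1w)$ and $q:\mathrm{Id}(\mathrm{pr}_2w,\mathrm{tr}(p,u))$. To see this, define $\mathrm{pr}_1$ by $\mathrm{split}$, obtain $p$ from its $\beta$-witness, and define $\mathrm{pr}_2$ by $\mathrm{split}$ from $\mathrm{tr}(p,u)$.

### 2.2 Simplicial presheaves on the syntax

Fix $T$ and let $\mathcal C$ be its category of contexts. Let $\mathcal M$ be the category of simplicial presheaves on $\mathcal C$ with the injective model structure. Its cofibrations are the monomorphisms, and its weak equivalences are objectwise. We use the following result.

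**Theorem 2.1** (Shulman [19], Lumsdaine and Shulman [12]). *With fibrations as types, $\mathcal M$ interprets Martin-Löf type theory with $\Pi$ and $\Sigma$ (with $\eta$), identity types given by path objects, natural numbers, function extensionality, and the higher inductive types of nullification. For every sufficiently large inaccessible $\kappa$ there is a univalent fibration with fibrant base and $\kappa$-small fibres, of which every fibration with $\kappa$-small fibres is a pullback.*

We choose inaccessibles $\kappa_0<\kappa_1<\cdots$ and write $\mathbb U_i$ for the corresponding universes. We take $\kappa_0$ larger than the countably many objects below that are constructed without universes. An object constructed from $\mathbb U_0,\ldots,\mathbb U_i$ has size less than $\kappa_{i+1}$.

Every operation is chosen once, in the context of all its arguments, so it commutes with substitution. In this way $\Pi$, $\Sigma$ and identity types act on the $\mathbb U_i$. We identify a classified fibration with the isomorphic decoding of its code. Except in Lemma 2.2 and Section 5 we reason internally to $\mathcal M$, and write $=$ for its identity types.

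A map that is objectwise a covering of simplicial sets has unique lifts against trivial cofibrations. Unique lifts are natural, so such a map is a fibration. In particular every map of discrete presheaves is a fibration.

The types of level $i$ and the terms of $T$ form discrete presheaves. They give a type $\mathrm{Ty}_i=\mathrm{Tm}\,U_i$ and a family $\mathrm{Tm}\,a$ for $a:\mathrm{Ty}_i$. Write $\mathbf y\Gamma$ for the representable presheaf. The pullback of $\mathrm{Tm}$ along $a:\mathbf y\Gamma\to\mathrm{Ty}_i$ is $\mathbf y(\Gamma.a)$. So over $\Gamma$, a function from $\mathrm{Tm}\,a$ to types or terms is a type or term in context $\Gamma.a$.

Hence each rule of $T$ is an internal operation, with binders represented by functions, and the equations of $T$ hold strictly [9]. Interpreting $T$ by these operations sends each closed type to itself.

Call a map *$0$-surjective* if it is surjective. Call it *$(n+1)$-surjective* if it is surjective and its actions on identity types are $n$-surjective.

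**Lemma 2.2.** *The propositional truncation $\|X\|$ in $\mathcal M$ is given by the image. The following hold internally.*

*(a) For every family $P$ over $\mathrm{Tm}\,a$, we have $\prod_t\|P\,t\|\to\|\prod_tP\,t\|$.*

*(b) A map that is $n$-surjective for all $n$ is an equivalence.*

*Proof.* The image of a fibration $E\to X$ is objectwise a union of components, so it is a fibration over $X$. A proposition over $X$ that receives a map from $E$ is a trivial fibration over this image, and so has a section there. This identifies the truncation. Likewise, a proposition over $X$ has a section as soon as it has a vertex over every vertex $\mathbf y\Gamma\to X$.

For (a), pull back to such a vertex. Then $P$ is a fibration over $\mathbf y(\Gamma.a)$ with full image. It has a vertex over the identity of $\Gamma.a$, hence a section by the Yoneda lemma. This is a vertex of $\prod_tP\,t$.

For (b), evaluation at $\Gamma$ preserves pullbacks, path objects and images. So on fibres the map is objectwise bijective on components and on all homotopy groups. A weak equivalence between fibrations is a fibrewise equivalence. ∎

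### 2.3 Local types

For $a:\mathrm{Ty}_i$ and $s:\mathrm{Tm}\,a$ put

$$\mathrm{Sg}(a,s)=\sum_{t:\mathrm{Tm}\,a}\mathrm{Tm}\,\mathrm{Id}_a(s,t).$$

**Definition 2.3.** A type $Z$ is *local* if the diagonal $Z\to Z^{\mathrm{Sg}(a,s)}$ is an equivalence for all $i,a,s$. Let $\eta:X\to LX$ be nullification at these types. A type $X$ is *connected* if $LX$ is contractible, and a map is connected if its fibres are. An *$L$-equivalence* is a map inverted by $L$.

Nullification is a modality. We use these properties of modalities [17, Sections 1 and 2].

**(L1)** Local types are closed under $\Sigma$, identity types, and $\Pi$ with arbitrary domain.

**(L2)** A map $f:X\to Y$ is connected if and only if restriction $\prod_yP\,y\to\prod_xP(fx)$ is an equivalence for all families $P$ of local types. Connected maps are $L$-equivalences. They are closed under composition, pullback, and total maps of fibrewise connected maps.

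**(L3)** For local $A$, a map $X\to A$ is connected if and only if the induced map $LX\to A$ is an equivalence.

Each $\mathrm{Sg}(a,s)$ is inhabited, so every proposition is local. It follows that connected maps are surjective.

## 3 Basic types

**Definition 3.1.** A *presentation* of $A$ by $a$ is a connected map $f:\mathrm{Tm}\,a\to A$ with $A$ local. Write $\mathbb P_i$ for the subtype of those $A:\mathbb U_i$ that merely have a presentation by some $a:\mathrm{Ty}_i$. Write $a^\sharp:\mathbb P_i$ for $L(\mathrm{Tm}\,a)$.

**Lemma 3.2.**

*(a) If $Z$ is local and $k:\mathrm{Tm}\,a\to Z$, then a term of $\mathrm{Id}_a(s,t)$ yields $ks=kt$.*

*(b) A map $\mathrm{Tm}\,a\to\mathrm{Tm}\,b$ with a left and a right inverse up to terms of $\mathrm{Id}$ is an $L$-equivalence. If $\mathrm{isContr}(c)$ has a term, then $\mathrm{Tm}\,c$ is connected.*

*(c) The map $(\mathrm{pr}_1,\mathrm{pr}_2):\mathrm{Tm}\,\Sigma(a,b)\to\sum_t\mathrm{Tm}(bt)$ is an $L$-equivalence, and $\mathrm{pair}$ induces its inverse.*

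*Proof.* For (a), the map $(t,p)\mapsto kt$ on $\mathrm{Sg}(a,s)$ is constant. Part (b) follows by applying (a) to $\eta$, since maps from $LX$ to a local type are determined on $X$.

In (c), one composite is handled by (T2) and (a). For the other, let $w=\mathrm{pair}(t,u)$ and take $p$ from (T2). Then

$$\eta(\mathrm{pr}_1w,\mathrm{pr}_2w)=\eta(\mathrm{pr}_1w,\mathrm{tr}(p,u))=\eta(t,\mathrm{tr}(\mathrm{refl},u))=\eta(t,u).$$

The outer steps use (a). The middle step uses that $(t',p')\mapsto\eta(t',\mathrm{tr}(p',u))$ is constant on $\mathrm{Sg}(a,t)$. ∎

The modality $L$ is not assumed to be left exact, so we cannot use that the universe of all local types is local. The next lemma replaces this.

**Lemma 3.3.** *The type $\mathbb P_i$ is local. If $c:X\to W$ is an $L$-equivalence and $Q:W\to\mathbb P_i$, then restriction $\prod_wQw\to\prod_xQ(cx)$ is an equivalence.*

*Proof.* By univalence of $\mathbb U_i$, the identity types of $\mathbb P_i$ are types of equivalences between local types. These are local. Hence the diagonal $\mathbb P_i\to\mathbb P_i^{\mathrm{Sg}(a,s)}$ is an embedding.

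To see that it is surjective, let $B:\mathrm{Sg}(a,s)\to\mathbb P_i$. Using Lemma 2.2(a) twice, we may choose a family of codes $b(t,p)$ with presentations of $B(t,p)$. By (T1), Lemma 3.2(b) and (L3), we obtain a family of equivalences $B(s,\mathrm{refl})\simeq B(t,p)$. So $B$ is constant.

For the second claim, factor $Q$ as $Q'\circ\eta$ with $Q':LW\to\mathbb P_i$. Both $\eta:W\to LW$ and $\eta\circ c$ are connected by (L3). By (L2), both products are equivalent to $\prod_zQ'z$, compatibly with restriction. ∎

**Lemma 3.4.** *Let $f:\mathrm{Tm}\,a\to A$ be a presentation and $s:\mathrm{Tm}\,a$. There are presentations*

$$k_t:\mathrm{Tm}\,\mathrm{Id}_a(s,t)\to(fs=ft)\qquad\text{with}\qquad k_s(\mathrm{refl})=\mathrm{refl}.$$

*In particular $\mathbb P_i$ is closed under identity types.*

*Proof.* By Lemma 3.3 and (L2), the family $t\mapsto\mathrm{Id}_a(s,t)^\sharp$ extends along $f$ to a family $C:A\to\mathbb P_i$. The map $(t,p)\mapsto(ft,\eta p)$ from $\mathrm{Sg}(a,s)$ to $\sum_xCx$ is connected by (L2). Its domain is connected and its codomain is local, so the codomain is contractible.

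Hence there are equivalences $Cx\simeq(fs=x)$ sending $\eta(\mathrm{refl})$ to $\mathrm{refl}$. Compose them with $\eta$. The last claim follows because $f$ is surjective. ∎

In the next two lemmas $f:\mathrm{Tm}\,a\to A$ is a presentation, $B$ is a family of local types over $A$, and $g_t:\mathrm{Tm}(bt)\to B(ft)$ are presentations.

**Lemma 3.5.** *The map $w\mapsto(f(\mathrm{pr}_1w),g(\mathrm{pr}_2w))$ presents $\sum_xBx$ by $\Sigma(a,b)$. It sends $\mathrm{pair}(t,u)$ to $(ft,g_tu)$.*

*Proof.* The map $(t,u)\mapsto(ft,g_tu)$ is connected by (L2). Apply Lemma 3.2(c) and (L3). ∎

**Lemma 3.6.** *There is a presentation $F$ of $\prod_xBx$ by $\Pi(a,b)$, uniquely determined by $F(h)(ft)=g_t(\mathrm{app}(h,t))$.*

*Proof.* By (L2) we may replace the product by $\prod_tB_t$, where $B_t=B(ft)$. Let $\varphi:\Pi(a,b)^\sharp\to\prod_tB_t$ be the induced map. We show by induction on $n$ that $\varphi$ is $n$-surjective, for all families $b,B_t,g_t$ of a given level. Lemma 2.2(b) and (L3) then finish the proof.

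Let $\sigma:\prod_tB_t$. Each $g_t$ is surjective, so by Lemma 2.2(a) there merely is $u:\prod_t\mathrm{Tm}(bt)$ with $g_t(ut)=\sigma t$ for all $t$. The $\beta$-rule and Lemma 3.2(a) give $\varphi(\eta(\lambda u))=\sigma$. Thus $\varphi$ is surjective.

For the induction step it suffices to treat paths starting at a point $y=\eta h$. Abbreviate $\mathrm{app}(h,t)$ to $ht$. For each $h'$, Lemma 3.4, function extensionality in $T$ and Lemma 3.2(b) give

$$(\eta h=\eta h')\;\simeq\;\mathrm{Id}(h,h')^\sharp\;\simeq\;\big(\Pi_t\,\mathrm{Id}(ht,h't)\big)^\sharp .$$

By Lemma 3.4 the types $g_t(ht)=g_t(h't)$ are presented by $\mathrm{Id}(ht,h't)$. The induction hypothesis therefore gives an $n$-surjective map from the right-hand side to

$$\prod_t\big(g_t(ht)=g_t(h't)\big)\;\simeq\;\big(\varphi\eta h=\varphi\eta h'\big).$$

By (L2) the resulting family of maps extends to a family $\chi_{y'}:(y=y')\to(\varphi y=\varphi y')$ for all $y'$. Every $\chi_{y'}$ is $n$-surjective, since $\eta$ is surjective. Path induction gives $\chi_{y'}(q)=\chi_y(\mathrm{refl})\cdot\mathrm{ap}_\varphi(q)$. Concatenation with a fixed path is an equivalence, so $\mathrm{ap}_\varphi$ is $n$-surjective. ∎

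With Lemma 2.2(a), these two lemmas show that the $\mathbb P_i$ are closed under $\Sigma$ and $\Pi$.

An *algebra* is a type with a point $0$ and an endomap $S$. A *weak homomorphism* preserves these up to given paths. For a family $Q$ over an algebra $W$, with $z:Q0$ and $s:\prod_w(Qw\to Q(Sw))$, put

$$\mathrm{Sol}(Q,z,s)=\sum_{r:\prod_wQw}(r0=z)\times\prod_w\big(r(Sw)=s_w(rw)\big).$$

**Lemma 3.7.** *If there is a connected weak homomorphism $e:\mathrm{Tm}\,N\to W$ and $Q:W\to\mathbb P_j$, then $\mathrm{Sol}(Q,z,s)$ is contractible.*

*Proof.* Apply (L2) to both products in $\mathrm{Sol}$, and transport $z,s$ along the paths of $e$. This reduces the claim to $W=\mathrm{Tm}\,N$.

By Lemma 2.2(a) and surjectivity of presentations, there merely are presentations $g_n$ of $Qn$, a term $z_0$ with $g_0z_0=z$, and terms $s_0(n,u)$ with $g_{Sn}(s_0(n,u))=s_n(g_nu)$. Then $n\mapsto g_n(\mathrm{rec}(z_0,s_0,n))$ is a solution, by the $\beta$-rules and Lemma 3.2(a). So $\mathrm{Sol}$ is merely inhabited.

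As in [1], the identity type of two solutions $(r,\alpha,\beta)$ and $(r',\alpha',\beta')$ is equivalent to $\mathrm{Sol}(Q',z',s')$, where

$$Q'n=(rn=r'n),\qquad z'=\alpha\cdot\alpha'^{-1},\qquad s'_n(q)=\beta_n\cdot\mathrm{ap}_{s_n}(q)\cdot\beta_n'^{-1}.$$

By Lemma 3.4, $Q'$ takes values in $\mathbb P_j$. Induction now shows that $\mathrm{Sol}\to1$ is $n$-surjective for all $n$, and Lemma 2.2(b) applies. ∎

## 4 Universes

To preserve judgemental equations we replace maps by their graphs.

**Definition 4.1.** A relation $R$ between $X_0$ and $X_1$ is *functional* if $\sum_xR(x_0,x)$ is contractible for each $x_0$. Then $R(x_0,x)\simeq(f_Rx_0=x)$ for a map $f_R$. The relation is *good* if moreover $X_1$ is local and $f_R$ is connected. The last condition says that each $\sum_{x_0}R(x_0,x)$ is connected.

Suppose that for each $r:R(x_0,x)$ we have a relation $R'_r$ between $Y_0x_0$ and $Y_1x$. Define

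$$\Sigma(R,R')\big((x_0,y_0),(x,y)\big)=\sum_{r:R(x_0,x)}R'_r(y_0,y),$$

$$\Pi(R,R')(F_0,F_1)=\prod_{x_0,x}\ \prod_{r:R(x_0,x)}R'_r(F_0x_0,F_1x).$$

**Lemma 4.2.** *Let the $R'_r$ be functional. If $R$ is functional, so is $\Sigma(R,R')$. If $R$ is good and all $Y_1x$ are local, then $\Pi(R,R')$ is functional.*

*Proof.* The first claim follows by contracting twice. For the second, contract the pair $(x,r)$. Then $\Pi(R,R')(F_0,F_1)$ says that $F_1\circ f_R$ equals a function determined by $F_0$. By (L2), the type of $F_1$ with such an identification is contractible. ∎

For $a:\mathrm{Ty}_i$ and $A:\mathbb U_i$, let $\mathrm{Rel}(a,A)$ be the type of good $\mathbb U_i$-valued relations between $\mathrm{Tm}\,a$ and $A$. It is equivalent to the type of presentations of $A$ by $a$. Put

$$\mathrm{Code}(A)=\sum_{a:\mathrm{Ty}_i}\mathrm{Rel}(a,A),\qquad V_i=\sum_{A:\mathbb U_i}L\,\mathrm{Code}(A),$$

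$$R_{U_i}\big(a,(A,\rho)\big)=\sum_{R:\mathrm{Rel}(a,A)}\big(\eta(a,R)=\rho\big).$$

Both $V_i$ and $R_{U_i}$ have level $i+1$. We use an element of $V_i$ as a type through its first component, and an element of $R_{U_i}$ as a relation in the same way.

**Lemma 4.3.** *The relation $R_{U_i}$ between $\mathrm{Tm}\,U_i$ and $V_i$ is good.*

*Proof.* Propositions are local, so an element of $L\,\mathrm{Code}(A)$ implies $A\in\mathbb P_i$. Hence $V_i\simeq\sum_{A:\mathbb P_i}L\,\mathrm{Code}(A)$, which is local by Lemma 3.3.

Fix $a$. Contracting $\rho$ leaves $\sum_A\mathrm{Rel}(a,A)$, which by (L3) is equivalent to $\sum_A(a^\sharp\simeq A)$. This is contractible by univalence of $\mathbb U_i$.

Fix $(A,\rho)$. Then $\sum_aR_{U_i}(a,(A,\rho))$ is the fibre of $\eta$ over $\rho$, which is connected. ∎

**Lemma 4.4.** *If $T$ contains univalence, then $L\,\mathrm{Code}(A)$ is contractible for $A\in\mathbb P_i$.*

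*Proof.* We may assume a presentation of $A$ by some $a_0$. By (L3), $\mathrm{Code}(A)\simeq\sum_a(a^\sharp\simeq A)$. Following the definition of $\mathrm{Equiv}$, Lemmas 3.4 to 3.6 give presentations of $a^\sharp\simeq A$ by $\mathrm{Equiv}(a,a_0)$. So there is a connected map

$$\sum_a\mathrm{Tm}\,\mathrm{Equiv}(a,a_0)\to\mathrm{Code}(A).$$

Its domain is connected by univalence in $T$ and Lemma 3.2(b),(c). ∎

## 5 Extensional types and strict eliminators

In this section we argue externally, and equations between maps are strict.

**Lemma 5.1.** *For $A:\mathbb U_i$ and $h:\mathrm{isSet}(A)$ there is a type $\mathrm{Ext}(A,h):\mathbb U_i$ with an equivalence from $A$, such that in any context two of its terms that are related by a path are equal.*

*Proof.* Let $E\to X$ be the generic set, over $X=\sum_{A:\mathbb U_i}\mathrm{isSet}(A)$. Let an $n$-simplex of $E'(\Gamma)$ be an $n$-simplex $x$ of $X(\Gamma)$ together with a component of the pullback of $E(\Gamma)$ along $x$.

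Then $E'\to X$ is objectwise a covering, so it is a fibration, and its fibres are small. The fibres of $E(\Gamma)\to X(\Gamma)$ are homotopy discrete, so $E\to E'$ is a weak equivalence. Let $\mathrm{Ext}$ classify $E'$.

A path between two sections of a pullback of $E'$ gives a fibrewise simplicial homotopy. The fibres are discrete, so that homotopy is constant. ∎

**Lemma 5.2.** *Let $Q\to Y$ be a fibration, $X\subseteq Y$ a subobject, and $d$ a section over $X$. If some section over $Y$ is fibrewise homotopic to $d$ on $X$, then $d$ extends to a section over $Y$.*

*Proof.* Lift along the trivial cofibration $X\times\Delta^1\cup Y\times\{0\}\to Y\times\Delta^1$, and restrict to $Y\times\{1\}$. ∎

**Lemma 5.3.** *Let $u:W_0\to B$ be a weak homomorphism of fibrant algebras. It factors as a weak homomorphism $e:W_0\to W$ that is a weak equivalence, followed by a strict homomorphism $W\to B$ that is a fibration, in such a way that the following holds.*

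*Let $Q\to\Theta\times W$ be a fibration, with $z$ over $0$ and $s$ over $S$. If $\mathrm{Sol}(Q,z,s)$ has a section over $\Theta$, then $Q$ has a section $r$ with $r0=z$ and $rS=sr$ strictly.*

*Proof.* The free algebra on $X$ is $FX=\mathbb N\times(1+X)$. Form an algebra $W_1$ from $FW_0$ by freely attaching two families of edges: one edge from the generator $0\in W_0$ to the free zero, and, for each $w$, an edge from the generator $Sw$ to the free successor of the generator $w$.

The underlying object of $W_1$ is a union of successive mapping cylinders attached to $W_0$. So the inclusion of generators $W_0\to W_1$ is a weak equivalence, and the edges make it a weak homomorphism. The map $u$ and its homotopies define a strict homomorphism $W_1\to B$.

Apply the small object argument in algebras to the maps $Fj$, where $j$ runs through generating trivial cofibrations. This factors $W_1\to B$ as $W_1\to W\to B$ with the second map a fibration. On underlying objects, a pushout of $Fj$ is a pushout of $\mathbb N\times j$. Hence $W_1\to W$ is a trivial cofibration.

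A strict solution over $\Theta\times W_1$ amounts to a section over $\Theta\times W_0$ together with lifts of the attached edges having the prescribed endpoints. Given $(r,\alpha,\beta)$ in $\mathrm{Sol}$, restrict $r$ to $W_0$. Lift each edge by composing its image under $r$ with $\alpha$ or $\beta$; this is a horn filling in the fibration $Q$.

Finally extend over the cells $Fj$ in order. For each cell it suffices to extend over its generators, which is a lift along the trivial cofibration $\Theta\times j$. ∎

We apply this lemma twice.

First give $N^\sharp$ the algebra structure induced from $\mathrm{Tm}\,N$, and factor $N^\sharp\to1$. This gives an algebra $N_1$ and a presentation $f:\mathrm{Tm}\,N\to N_1$ that is a weak homomorphism.

Then factor $(\mathrm{id},f):\mathrm{Tm}\,N\to\mathrm{Tm}\,N\times N_1$. This gives a relation $R_N$ equivalent to the graph of $f$, hence good. It comes with

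$$0_R:R_N(0,0),\qquad S_R:R_N(t,x)\to R_N(St,Sx).$$

Both $N_1$ and the total space of $R_N$ satisfy the hypothesis of Lemma 3.7. Taking $\Theta$ to be the context of all $(Q,z,s)$, we conclude that *both have eliminators with strict computation rules for families in $\mathbb P_j$*.

## 6 Interpretation

Each judgement of $T$ receives three components:

$$
\begin{array}{llll}
\Gamma\ \text{context}\qquad & \Gamma_0 & \Gamma_1 & \Gamma_R\ \text{over}\ \Gamma_0\times\Gamma_1\\
A:U_i & A_0:\mathrm{Ty}_i\qquad & A_1:V_i\qquad & A_R:R_{U_i}(A_0,A_1)\\
t:A & t_0:\mathrm{Tm}\,A_0 & t_1:A_1 & t_R:A_R(t_0,t_1)
\end{array}
$$

Extending a context by $x:A$ adds the three variables $x_0,x_1,x_R$. The component $(-)_0$ is the interpretation of $T$ in its own syntax from Section 2.2. The component $(-)_1$ depends only on $\Gamma_1$, and will interpret all of $T^+$. The component $(-)_R$ compares the two.

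### 6.1 Type formers

We first give the underlying type and the good relation for each former.

For $U_i$ take $V_i$ and $R_{U_i}$. For $N$ take $N_1$ and $R_N$.

For $\Pi$ and $\Sigma$ take the product and sum of $\mathcal M$, with the relations

$$R_\Pi(h,F)=\Pi(A_R,B_R)(\mathrm{app}(h,-),F),\qquad R_\Sigma(w,z)=\Sigma(A_R,B_R)\big((\mathrm{pr}_1w,\mathrm{pr}_2w),z\big).$$

These are the graphs of the presentations in Lemmas 3.6 and 3.5.

For $\mathrm{Id}$ take the identity type of $\mathcal M$. Let $f$ be the presentation whose graph is $A_R$. Regard $r:A_R(s,x)$ and $r':A_R(t,y)$ as paths $fs=x$ and $ft=y$. For $p:\mathrm{Tm}\,\mathrm{Id}(s,t)$ and $q:x=y$ put

$$R_{\mathrm{Id}}(p,q)=\big(k_t(p)=r\cdot q\cdot r'^{-1}\big).$$

This is good by Lemma 3.4. The same lemma gives $\mathrm{refl}_R:R_{\mathrm{Id}}(\mathrm{refl},\mathrm{refl})$ when $(t,y,r')$ is $(s,x,r)$.

It remains to supply the component $\rho$ of an element of $V_i$, and the path required by $R_{U_i}$. Fix a former. Let $\Theta$ be the type of all three components of its arguments, and let $\pi:\Theta\to\Theta_1$ project to the $(-)_1$-components. Write $K(\theta_1)$ for the underlying type just assigned to $\theta_1:\Theta_1$. The former of $T$ and the relation above give

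$$c(\theta):\mathrm{Code}(K(\pi\theta)).$$

We need $\rho(\theta_1):L\,\mathrm{Code}(K\theta_1)$ and paths $\eta\,c(\theta)=\rho(\pi\theta)$. There are two cases.

*Suppose $T$ is judgemental.* By (L2) it suffices to show that $\pi$ is connected. For $N$ and $U_i$ there are no arguments. For $\mathrm{Id}$, a fibre of $\pi$ is an iterated sum of fibres of good relations, so it is connected.

For $\Pi$ and $\Sigma$, the fibre over $(A_1,B_1)$ is

$$\sum_{a}\ \sum_{A_R:R_{U_i}(a,A_1)}\ \sum_{b:\mathrm{Tm}\,a\to\mathrm{Ty}_j}\Pi(A_R,R_{U_j})(b,B_1).$$

The pair $(a,A_R)$ ranges over a connected type by Lemma 4.3. By the $\beta$- and $\eta$-rules, the functions $b$ correspond bijectively to terms of $a\to U_j$. So the inner sum is a fibre of the good relation $R_\Pi$ for that type, and is connected too.

*Suppose $T$ is weak.* By Section 3, $K\theta_1$ lies in the appropriate $\mathbb P_l$. Hence $L\,\mathrm{Code}(K\theta_1)$ is contractible by Lemma 4.4, and the required data exist.

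### 6.2 The model of $T^+$

Interpret $\lambda$, $\mathrm{app}$, $\mathrm{pair}$, $\mathrm{split}$, $\mathrm{refl}$ and $J$ in $(-)_1$ by the corresponding operations of $\mathcal M$. Interpret $0,S,\mathrm{rec}$ by the structure on $N_1$ from Section 5. Its eliminator applies because every element of $V_j$ lies in $\mathbb P_j$. All $\beta$- and $\eta$-rules hold strictly.

Interpret $\mathrm{Ext}$ and $\mathrm{ext}$ by Lemma 5.1, transporting the component $\rho$ along the equivalence. That lemma validates reflection. Thus $(-)_1$ interprets every rule of $T^+$. The axioms are treated in Section 6.5.

### 6.3 Terms, when $T$ is judgemental

The $R$-components of $\lambda$, $\mathrm{app}$ and $\mathrm{pair}$ are abstraction, application and pairing. That of $\mathrm{split}$ substitutes the projections. They are well typed and satisfy $\beta$ and $\eta$, because these equations hold in $T$ and in $\mathcal M$. The components $\mathrm{refl}_R$, $0_R$ and $S_R$ have been defined.

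For $J$, fix the three components of the type $A$, the base point, the motive $P$ and the base case $d$. Write $(s,x,r)$ for the base point, and let

$$W=\sum_{t,y}\ \sum_{r':A_R(t,y)}\ \sum_{p,q}R_{\mathrm{Id}}(p,q).$$

We need a section of the family

$$Q(\omega)=P_R(\omega)\big(J_0(d_0,t,p),\,J_1(d_1,y,q)\big)\qquad(\omega:W)$$

whose value at $\omega_0=(s,x,r,\mathrm{refl},\mathrm{refl},\mathrm{refl}_R)$ is strictly $d_R$.

Functionality of $A_R$ and $R_{\mathrm{Id}}$ gives $W\simeq\mathrm{Sg}(A_0,s)$. So $W$ is connected, and $\omega_0:1\to W$ is an $L$-equivalence. Each $Q(\omega)$ is equivalent to an identity type of a presented type, so it lies in $\mathbb P_j$. Lemma 3.3 gives a section whose value at $\omega_0$ is homotopic to $d_R$. Over the context of all the fixed data, $\omega_0$ is a section and hence a monomorphism. Lemma 5.2 makes the equation strict.

For $\mathrm{rec}$, consider the following family on the total space of $R_N$:

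$$Q(t,x,r)=P_R(t,x,r)(\mathrm{rec}_0\,t,\ \mathrm{rec}_1\,x).$$

It again takes values in $\mathbb P_j$. Since $\mathrm{rec}_0$ and $\mathrm{rec}_1$ compute strictly, the $R$-components of the base case and the step are data $z,s$ for $Q$. The strict eliminator of $R_N$ gives $\mathrm{rec}_R$ and its equations.

### 6.4 Terms, when $T$ is weak

Now there are no computation equations to verify. The components $\mathrm{app}_R$, $\mathrm{refl}_R$, $0_R$ and $S_R$ are as before. The last clause of Lemma 3.5 gives $\mathrm{pair}_R$.

Group each of $\lambda$, $\mathrm{split}$, $J$ and $\mathrm{rec}$ with its $\beta$-witnesses. For fixed premises, the $(-)_1$-component of the group is an element of, respectively,

$$\sum_{F}\prod_x(Fx=bx),\qquad \sum_{j}\prod_{x,y}\big(j(x,y)=d\,x\,y\big),\qquad \sum_j\big(j(x,\mathrm{refl})=d\big),\qquad \mathrm{Sol}(P,z,s).$$

The first three types are contractible by the universal properties in $\mathcal M$. The fourth is contractible by Lemma 3.7.

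The $(-)_0$-component belongs to the type of the same shape, with $\mathrm{Tm}\,\mathrm{Id}$ in place of $=$. The $R$-components that we need amount to a witness relating these two elements. The relation is built from the good relations of Section 6.1 by the constructions of Lemma 4.2, with all products taken over good relations and local codomains. It is therefore functional.

A functional relation with contractible codomain relates any two elements. This supplies the $R$-components of the whole group.

### 6.5 Axioms, and the proof of Theorem 1.1

Interpret the axioms in order, including function extensionality and univalence. Suppose the closed type $A$ of an axiom $c$ has been interpreted. Take $c_0=c$. Functionality of $A_R$ gives $c_1:A_1$ and $c_R:A_R(c_0,c_1)$.

By initiality we now have a three-component interpretation of $T$ and an interpretation $(-)_1$ of $T^+$. They agree on the $(-)_1$-components of $T$.

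Let $A$ be a type of $T$ that is inhabited in $T^+$. By abstracting its context we may assume that $A$ is closed. Its inhabitant gives a global element of $A_1$. The good relation $A_R$ is the graph of a surjection $\mathrm{Tm}\,A\to A_1$. Hence $\|\mathrm{Tm}\,A\|$ holds in $\mathcal M$.

By Lemma 2.2 this means that the presheaf $\mathrm{Tm}\,A$ has full image in $1$. In particular it has an element at the empty context. That element is a closed term of type $A$ in $T$. ∎

## 7 Interpreted rules

Call a type of $T^+$ *extensional* if reflection is derivable for it in every extension of its context. Such a type is a set, by path induction. We omit the proof argument of $\mathrm{Ext}$.

**Proposition 7.1.** *Extensional types are closed under $\Sigma$, and under $\Pi$ with arbitrary domain. For extensional $A$, the type $\mathrm{Eq}_A(s,t)=\mathrm{Ext}(\mathrm{Id}_A(s,t))$ has a reflexivity term and satisfies*

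$$\frac{p:\mathrm{Eq}_A(s,t)}{s\equiv t}\qquad\qquad\frac{p,q:\mathrm{Eq}_A(s,t)}{p\equiv q}$$

*Proof.* A path between functions gives pointwise paths. Reflect these and use $\eta$.

A path between pairs gives a path between the first components, which we reflect. The resulting loop lies in a set, so it is identical to $\mathrm{refl}$. We therefore obtain a path between the second components. Reflect it and use $\eta$.

Finally, $\mathrm{Eq}_A(s,t)$ is an extensional proposition equivalent to $\mathrm{Id}_A(s,t)$. ∎

**Example 7.2.** The following are available conservatively over univalent type theory.

1. Every proposition $P$ is equivalent to the proposition $\mathrm{Ext}(P)$, any two of whose elements are judgementally equal. Elimination from it is unrestricted.

2. Suppose truncations and set quotients are given by axioms. Applying $\mathrm{Ext}$ gives bracket and quotient types whose computation rules are judgemental for elimination into extensional types.

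3. On $\mathrm{Ext}(N)$ every provable arithmetical identity is judgemental. Thus $X(m+n)\equiv X(n+m)$ for every family $X:\mathrm{Ext}(N)\to U_i$, even when the types $X(n)$ are not sets.

4. With W-types, the iterative sets form a universe of sets that is itself a set [14]. Applying $\mathrm{Ext}$ to it and to its decoding gives an extensional universe of extensional types, closed under the basic type formers up to isomorphism.

**Remark 7.3.** Only sets can be equivalent to extensional types, so (1) covers as many types as possible. The passage to a copy is also necessary. Under univalence, $\Sigma_{X:U_0}\mathrm{Equiv}(X,N)$ is contractible and hence a set. Reflection for this type itself would identify the identity of $N$ with the transposition of $0$ and $1$, giving $0\equiv1$.

## 8 Conclusion

Equality reflection for sets is conservative over intensional type theory with function extensionality, with no assumption on the higher types. Under univalence, reflection for sets and all the judgemental computation rules are together conservative over weak type theory.

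The theorem concerns inhabitation, and the proof gives no bound on the length of the resulting derivation. It also leaves open whether reflection can be imposed on the inductive type $N$ itself. The type $N$ keeps its judgemental recursion into all types, while $\mathrm{Ext}(N)$ has reflection and computes judgementally into extensional types. The construction above does not give both properties to a single type.
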